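\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\Sb}{\bar S}
\newcommand{\chib}{\bar\chi}
\newcommand{\LL}{\mathsf L}
\newcommand{\LLb}{\bar{\mathsf L}}
\newcommand{\mce}{\mathcal E}
\newcommand{\mcg}{\mathcal G}
\newcommand{\mcr}{\mathcal R}
\newcommand{\mcc}{\mathcal C}
\newcommand{\mfj}{\mathfrak J}
\newcommand{\hol}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}(3,\C)}
\newcommand{\xinf}{X^{(\infty)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
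\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Conservation laws in Riemannian $3$-manifolds]{Conservation laws for surfaces of constant mean curvature in $3$-dimensional Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the higher-order symmetries and conservation laws for surfaces of constant mean curvature $H$ in an arbitrary real analytic Riemannian $3$-manifold, for every $H$. Either there are none, or there are exactly two in each odd order $\geq3$ and Noether's correspondence between them is bijective, or the system is Darboux integrable. Explicit linear equations on the ambient manifold decide which case occurs. For $H\neq0$ only the space forms and the spaces $E(\kappa,\tau)$ carry higher-order conservation laws. For $H=0$ there is a family of such metrics parametrized by sextic polynomials, which includes all unimodular metric Lie groups, and a further family of products.
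\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A surface in a Riemannian $3$-manifold $M$ has constant mean curvature (CMC) $H$ when it is critical for area minus $2H$ times volume. In a space form this condition is a soliton equation \cite{PS}. Fox and Wang \cite{FW} found all of its symmetries and conservation laws when $M$ has constant curvature $\epsilon\neq-H^2$. Beyond the classical ones there are two of each odd order $\geq3$, and every symmetry comes from a conservation law. They left other ambient spaces untreated, including the homogeneous ones. This paper has two aims:
\begin{enumerate}
\item[a)] to decide for which pairs $(M,H)$ higher-order symmetries or conservation laws exist, with no assumption on the curvature of $M$ or on $H$;
\item[b)] to extend the theorem of \cite{FW} to every such pair that is not Darboux integrable.
\end{enumerate}
Throughout, $M$ is connected, simply connected, oriented and real analytic.

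\subsection{Integrable pairs}
Write $\hat X$ for the endomorphism $Y\mapsto X\times Y$, and set
\[
D_X=\nabla_X-iH\hat X,\qquad \Gamma=H^2+\tfrac12\Ric .
\]
\begin{defn}
A \textbf{Hopf tensor} is a trace-free symmetric complex tensor $q$ on $M$ with
\begin{equation}\label{eq:hopf}
D_Xq=\tfrac12[\Ric,\hat X].
\end{equation}
The pair $(M,H)$ is \textbf{integrable} if it has a Hopf tensor, or if $H=0$ and $M$ is locally a product $N\times\R$, where the surface $N$, of curvature $K$, carries a symmetric tensor $b$ with
\begin{equation}\label{eq:b}
\nabla_Xb=\nabla K\otimes X+X\otimes\nabla K.
\end{equation}
An integrable pair is \textbf{degenerate} if there is a complex vector field $v$ with
\begin{equation}\label{eq:v}
D_Xv=\Gamma X.
\end{equation}
\end{defn}
Each equation asks for a parallel section of an analytic affine connection, so local solutions extend to $M$. For $H=0$, Eq.~\eqref{eq:v} says that $M$ is a steady Ricci soliton.

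\subsection{Noether's theorem}
Let $\xinf$ be the space of infinite jets of CMC-$H$ surfaces. Let $\mfj$ be the space of Jacobi fields, which are the generating functions of symmetries, and let $\mcc$ be the space of conservation laws. Let $\mfj^0$ and $\mcc^0$ be the classical subspaces. These notions are recalled in Sec.~\ref{sec:setup}. We work with smooth germs at any point of an open dense subset of $\xinf$, specified in Sec.~\ref{sec:coord}.

\begin{thm}[Noether's theorem]\label{thm:main}
Let $H$ be any real number.
\begin{enumerate}
\item[a)] If $(M,H)$ is not integrable, then $\mfj=\mfj^0$ and $\mcc=\mcc^0$.
\item[b)] If $(M,H)$ is integrable and not degenerate, there are Jacobi fields $A^{2n+1}$ of order $2n+1$ such that
\[
\mfj=\mfj^0\oplus\bigoplus_{n\geq1}\bigl\langle A^{2n+1},\overline{A^{2n+1}}\bigr\rangle .
\]
Each $A^{2n+1}$ generates a conservation law, and $\mcc/\mcc^0\simeq\mfj/\mfj^0$.
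\item[c)] If $(M,H)$ is degenerate, there is a function $I$ of order four on $\xinf$ which is holomorphic on every CMC-$H$ surface. Thus the system is Darboux integrable. The conservation laws with densities of order at most four span an infinite dimensional space.
\end{enumerate}
\end{thm}

\subsection{The ambient spaces}
We write $E(\kappa,\tau)$ for the homogeneous spaces with a four dimensional isometry group, including the products $\tau=0$ \cite{Dan}.

\begin{thm}\label{thm:spaces}
\leavevmode
\begin{enumerate}
\item[a)] Let $H\neq0$. Then $(M,H)$ is integrable if and only if $M$ has constant curvature or is locally an $E(\kappa,\tau)$. It is degenerate if and only if $M$ has constant curvature $-H^2$. If it is not integrable, no nonzero differential of nonzero weight, depending on a jet of any finite order, is holomorphic on all CMC-$H$ surfaces.
\item[b)] Let $H=0$. The values of $\Ric$ and of a real Hopf tensor $q$ at one point can be prescribed arbitrarily, and they determine the germ of the metric. The polynomial
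\[
\det\bigl(\cof(\mu+q)-\tfrac12\Ric\bigr)=\mu^6+c_4\mu^4+\dots+c_0
\]
does not depend on the point, and all real values of $c_0,\dots,c_4$ occur.
\item[c)] Let $H=0$ and let $M$ be homogeneous. Then $(M,0)$ is integrable if and only if $M$ is a space form, an $E(\kappa,\tau)$, or a unimodular metric Lie group. It is degenerate if and only if $M$ is flat.
\end{enumerate}
\end{thm}
For example, minimal surfaces in $\mathrm{Sol}_3$ have the full sequence of conservation laws, while CMC surfaces with $H\ne0$ there have only classical ones. Eq.~\eqref{eq:b} is solvable when $K$ is constant. It is also solvable for the metrics $(x-y)\bigl(dx^2/\varpi(x)-dy^2/\varpi(y)\bigr)$ with $\varpi$ a quartic polynomial, where $b$ is a multiple of $\diag(x,y)$.

\subsection{Earlier work}
The closest result is Noether's theorem in \cite{FW}, continued in \cite{Wang}. It is the constant curvature case of Thm.~\ref{thm:main}\,b). Like \cite{FW}, we use the classification of \cite{ZS,FG} for the $\sinh$-Gordon equation, and Lem.~\ref{lem:poly} adapts an induction from \cite{FW}. The degenerate hyperbolic case is studied in \cite{FI}.

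Eq.~\eqref{eq:hopf} and the associated quadratic differential are due to Abresch and Rosenberg \cite{AR1,AR2}. They also announced that such a differential singles out the space forms and the $E(\kappa,\tau)$; see \cite{Tai}. Prop.~\ref{prop:AR} is a proof of this for $H\neq0$, and Thm.~\ref{thm:spaces}\,b) shows that it fails for $H=0$. What Thm.~\ref{thm:spaces}\,a) adds is that no differential of any other form exists.

Lax pairs are known for several of our spaces. See \cite{HKS} for $\mathbb S^2\times\R$, \cite{Ber} for the Heisenberg group, and \cite{Che,KY,Luk} for sigma models on deformed $3$-spheres. Our point is that a Lax pair follows from \eqref{eq:hopf} or \eqref{eq:b} alone, and that these equations are also necessary. Formal Killing fields come from \cite{DS,PS,BFPP}. The Lie algebra in Sec.~\ref{sec:holo} is a geometric version of Shabat's characteristic Lie algebra.

\subsection{Further research}
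We do not study $\mfj^0$ and $\mcc^0$, and we do not list all conservation laws of a degenerate pair. The matrix in Thm.~\ref{thm:spaces}\,b) was suggested by the quadratic line complex. We expect, but do not prove, that the generic metrics in that family are real forms of the genus two targets of \cite{CY,Der}.

\part{Holomorphic differentials and integrable pairs}

\section{CMC surfaces in Riemannian $3$-manifolds}\label{sec:setup}
\subsection{Structure equations}
The metric and the cross product are extended complex bilinearly. We identify endomorphisms with bilinear forms, and scalars with multiples of the identity. We write $XY^\top$ for the map $Z\mapsto\ip YZX$. For $Z=X\times Y$, a symmetric $C$ and any endomorphism $\Theta$,
\begin{equation}\label{eq:alg}
\begin{gathered}
\Theta^\top\hat Z+\hat Z\Theta=\bigl((\tr\Theta-\Theta)Z\bigr)^{\wedge},\\
\hat XC\hat Y-\hat YC\hat X=\widehat{CZ},\qquad C\,\widehat{CZ}=\hat Z\cof C .
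\end{gathered}
\end{equation}
The curvature of $\nabla$ is $R(X,Y)=\widehat{\mcg Z}$, where $\mcg=\Ric-\frac12\mathrm{scal}$. The metric connection $D$ has torsion $-2iHZ$ and curvature $\widehat{GZ}$, where
\[
G=\mcg-H^2 .
\]

Let $f$ be a conformal immersion with coordinate $z$, unit normal $\nu$ and mean curvature $H_f$. Put $S=f_z$, $E=\ip S\Sb$ and $h=\ip{\nabla_zS}\nu$. Then $\Sb\times S=-iE\nu$, $\nu\times S=iS$, and $D_{\bar z}S=(H_f-H)E\nu$. On a CMC-$H$ surface,
\begin{equation}\label{eq:frame}
\begin{aligned}
D_{\bar z}S&=0,& D_zS&=(\del\log E)S+h\nu,& D_z\Sb&=2iH\Sb\times S,\\
D_{\bar z}\nu&=-\tfrac{\bar h}ES,& D_z\nu&=-2HS-\tfrac hE\Sb .
\end{aligned}
\end{equation}
The Jacobi operator $\mce=\frac E2\bigl(\Delta+|I\!I|^2+\Ric(\nu,\nu)\bigr)$ and the Codazzi and Gauss equations are
\begin{gather}
\mce=\del\delb+V,\qquad V=|h|^2/E+E\,\Gamma(\nu,\nu),\label{eq:jacobi}\\
\delb h=-E\Ric(\nu,S),\qquad \del\delb\log E=V-2\Gamma(S,\Sb).\label{eq:gc}
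\end{gather}
If $q$ is a Hopf tensor, then $\delb\bigl(q(S,S)\bigr)=-iE\Ric(\nu,S)$. Hence
\[
Q=h+iq(S,S)\qquad\text{satisfies}\qquad\delb Q=0 .
\]

\subsection{Jacobi fields and conservation laws}
A function on $\xinf$ is a complex valued function of a finite jet of the surface. A \textbf{differential of weight $w$} is a function $F$ of a finite jet of $f$ such that $F\,dz^w$ does not depend on $z$. It is \textbf{holomorphic} if $\delb F=0$ on all CMC-$H$ surfaces. Derivatives in complex jet variables are Wirtinger derivatives.

A \textbf{Jacobi field} is a function $A$ on $\xinf$ with $\mce A=0$. A \textbf{conservation law} is a $1$-form $\varphi$, with coefficients depending on finite jets, which is closed on all CMC-$H$ surfaces. It is taken modulo differentials of functions on $\xinf$.

Extend $\varphi$ to the jets of all surfaces. Integration by parts gives
\[
d\varphi=(H_f-H)A\,\mathrm{vol}+d\varphi',
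\]
where $\varphi'$ vanishes on $\xinf$. The restriction of $A$ to $\xinf$ is the \textbf{generating function} of $\varphi$. It is a Jacobi field, and the resulting map $\mcc\to\mfj$ is well defined and injective \cite{BG}, \cite[Ch.~4, 5]{Olv}. A Jacobi field is \textbf{classical} if it has order at most one. A conservation law is classical if its generating function is.

Let $A$ be a Jacobi field of order $k$. Its variation along $u\nu$, where $\mce u=0$, has the form
\[
\ell_Au=\sum_{j=0}^ka_j\del^ju+\sum_{j=1}^ka_j'\delb^ju .
\]
\begin{lem}\label{lem:symbol}
If $k\geq2$, then $a_k$ and $\overline{a_k'}$ are holomorphic differentials of weight $-k$, not both zero. If $k\geq3$ and $a_k\equiv1$, then $\delb a_{k-2}=k\,\del V+cA\bar h/E$ for a constant $c$.
\end{lem}
\begin{proof}
Varying $\mce A=0$ shows that $\mce(\ell_Au)$ has order at most two in $u$. Its second order terms come from the variation of $|I\!I|^2$, so the coefficient of $\del^2u$ is a constant multiple of $A\bar h/E$. The values of $u$, $\del^ju$ and $\delb^ju$ at a point are arbitrary, and for $j\geq1$
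\[
\mce(a\,\del^ju)=(\delb a)\del^{j+1}u+(\mce a)\del^ju-(\del a)\del^{j-1}(Vu)-a\,\del^j(Vu).
\]
Now compare the coefficients of $\del^{k+1}u$, $\del^ku$ and $\del^{k-1}u$, and apply the same argument to $\bar A$.
\end{proof}

\section{Holomorphic differentials}\label{sec:holo}
Let $\hol\subset(T_x^\C M,\times)\simeq\so$ be the complexified holonomy algebra of $D$. We use two facts about analytic connections \cite[Ch.~II]{KN}. The holonomy algebra is obtained from iterated brackets of horizontal lifts. A point fixed by it extends to a parallel section. Together with Whitehead's lemma, the second fact gives the following.
\begin{enumerate}
\item[(W)] If $\hol=\so$, and an affine connection with linear part $D$ has no parallel section, then its holonomy algebra contains a nonzero translation.
\end{enumerate}

\begin{lem}\label{lem:cases}
One of the following holds.
\begin{enumerate}
\item[(F)] $G=0$, that is, $M$ has constant curvature $-H^2$.
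\item[(P)] $H=0$, and $M$ is locally $N\times\R$ with $N$ not flat.
\item[(B)] $H\ne0$, and on a dense open set $G=k\,ee^\top$, where $k\neq0$, $|e|=1$ and $\nabla_Xe=H(X-\ip Xee)$.
\item[(I)] $\hol=\so$.
\end{enumerate}
\end{lem}
\begin{proof}
The image of the real tensor $G$ lies in $\hol$. So (I) holds if $G$ has rank $\ge2$ somewhere. If (F) and (I) both fail, then $G=k\,ee^\top$ with $k\neq0$ on a dense open set. A proper subalgebra containing $e$ is $\C e$ or $\C e+\C m$, with $m\perp e$ null. In both cases some null line $\C m\perp e$ is parallel. Thus $\ip{D_Xe}m=0$, which for real $X$ means $\nabla_Xe=\pm H(X-\ip Xee)$. Choosing the sign of $e$ gives (P) or (B).
\end{proof}

\begin{prop}\label{prop:none}
Assume (B), or assume (I) and that there is no Hopf tensor. Then every holomorphic differential of nonzero weight vanishes. In particular $\mfj=\mfj^0$.
\end{prop}
\begin{proof}
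The last assertion follows from the first by Lem.~\ref{lem:symbol}. Let $F$ be a holomorphic differential of weight $w\neq0$.

\step1 Put $S_j=D_z^jS$. Then $F$ is a function of $x$, $S_j$ and $\overline{S_j}$ for $j\leq r$, where we may take $r$ large. If $\overline{S_j}$ were the last barred variable in $F$, then $\delb F$ would involve $\overline{S_{j+1}}$. So $F$ depends only on $x$ and on the null series $S(z)=\sum S_jz^j/j!$ modulo $z^{r+1}$.

Commuting $D_{\bar z}$ past $D_z^j$ and using \eqref{eq:frame} gives $D_{\bar z}S(z)=R_{\Sb}(z)\times S(z)$, where
\begin{align*}
R_{\Sb}(z)&=\sum_{j\geq1}\frac{z^j}{j!}D_z^{j-1}\bigl(G(\Sb\times S)\bigr)\\
&=G\hat{\Sb}\int_0^zS+(\text{terms of degree}\geq2\text{ in the }S_j).
\end{align*}
This is linear in $\Sb$. Write $[R]$ for the vertical vector field $\delta S=R\times S$, and grade it by the degree of $R$ in the $S_j$. The vectors $\Sb$ span $T^\C M$. Hence, for every $X$, the function $F$ is killed by the sum of $[R_X]$ and the horizontal lift of $X$.

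These fields generate a Lie algebra. Its members that are vertical over $x$ restrict to a Lie algebra $\mathfrak k$ of polynomial vector fields on the fiber. Their lowest degree terms span a graded Lie algebra $\mathfrak k^{\rm gr}$.

Identify $C\in\End(T^\C M)$ with $[C\int S]$. Modulo degree two, $\mathfrak k$ is then the holonomy algebra of the affine connection on $\End(T^\C M)$ with linear part $D$ and translation part $\pm G\hat X$. So the degree zero part of $\mathfrak k^{\rm gr}$ is $\hol$, and the degree one part is the space $\mathfrak t$ of translations in that holonomy algebra.

\step2 We find a unit vector $e\in\hol$, a null vector $m\in\hol$ orthogonal to it, and $\epsilon\in\{0,1\}$, such that $em^\top+\epsilon\,me^\top\in\mathfrak t$.

$\bullet$ Case (I). The trace-free symmetric part of $G\hat X$ is $\frac12[\Ric,\hat X]$. So the induced connection on trace-free symmetric tensors has no parallel section. By (W), $\mathfrak t$ has a nonzero component in that summand. The module $\End(T^\C M)$ is multiplicity free, so $\mathfrak t$ contains the whole summand. Take $\epsilon=1$.

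$\bullet$ Case (B). For real $Y\perp e$, $Y\neq0$, the vector $m=D_Ye=H(Y+ie\times Y)$ is null and lies in $\hol$. The Bianchi identity gives $dk(e)=-2Hk$. The curvature of the affine connection on the pair $(e,Y)$ has zero linear part. Up to sign, its translation part is
\[
(D_eG)\hat Y-(D_YG)\hat e-2iH\,G\,\widehat{e\times Y}=ik\,em^\top .
\]
Take $\epsilon=0$.

\step3 Choose a null vector $m'\perp e$ with $\ip m{m'}=1$, and write
\[
S(z)=\beta(z)\bigl(m'+\gamma(z)e-\tfrac12\gamma(z)^2m\bigr),\qquad \xi=\int_0^z\beta,\qquad\eta=\int_0^z\beta\gamma .
\]
Up to a common factor $\pm i$, the field $[r_1m+r_2e]$ is $\delta\beta=-r_2\beta$, $\delta\gamma=r_1+r_2\gamma$. Define
\[
U_n:\ \delta\beta=0,\ \delta\gamma=\xi^n;\qquad\quad W:\ \delta\beta=-\xi\beta,\ \delta\gamma=\xi\gamma+\epsilon\eta .
\]
By Step 2, $U_0$ and $W$ lie in $\mathfrak k^{\rm gr}$. Since
\[
[U_n,W]=\Bigl(1+\frac n2+\frac{\epsilon}{n+1}\Bigr)U_{n+1},
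\]
so do all the $U_n$.

\step4 The function $F$ is also killed by the changes of coordinate $\delta S=(z^jS)'$, $j\geq2$. These fields, together with $[e]$ and the $U_n$, span the tangent space of the fiber wherever $\beta(0)\neq0$. Rescale $S(z)$ by a constant tending to zero. This fixes the changes of coordinate, and it sends each suitably rescaled element of $\mathfrak k$ to its lowest degree term. So $\mathfrak k$ and the changes of coordinate span the tangent space at some point, and hence on a Zariski open set. Thus $F$ is constant on the fibers. Rescaling $z$ now gives $wF=0$.
\end{proof}

\section{Integrable pairs}\label{sec:pairs}
\subsection{Nonzero mean curvature}
A unit Killing field $e$ satisfies $\nabla_Xe=\tau X\times e$ for a function $\tau$. If $\tau$ is constant, then
\[
\Ric=\kappa-2\tau^2-(\kappa-4\tau^2)ee^\top,
\]
where $\kappa$ is the curvature of the orbit surface. If $\kappa$ is constant too, then $M$ is locally $E(\kappa,\tau)$ or a space form. In that case, for $\tau-iH\ne0$, the trace-free part of $\frac{\kappa-4\tau^2}{2(\tau-iH)}ee^\top$ is a Hopf tensor. In a space form $q=0$ is one.

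\begin{prop}\label{prop:AR}
If $H\neq0$ and there is a Hopf tensor, then $M$ has constant curvature or is locally an $E(\kappa,\tau)$.
\end{prop}
\begin{proof}
Write $q=q_1+iq_2$. Then \eqref{eq:hopf} reads
\begin{equation}\label{eq:q12}
\nabla_Xq_2=H[\hat X,q_1],\qquad\nabla_Xq_1=-[\hat X,Hq_2+\tfrac12\Ric].
\end{equation}
The Ricci identity for $q_2$ becomes $[\widehat{GZ},q_2]=\frac H2[\hat Z,G]$.

Suppose that $G$ is not a scalar at a point, and let $g_j$ be its eigenvalues there. Then $g_jq_2-\frac H2G$ commutes with $\hat e_j$ for each $j$. Some $g_j$ is nonzero, so $q_2=\diag(r_1,r_2,r_3)$, and
\[
g_1(r_2-r_3)=\tfrac H2(g_2-g_3)\quad\text{and cyclically.}
\]
In particular $q_2\neq0$. If $g_1=0$, these equations give $g_2=g_3$ and then $r_2=r_3$. If no $g_j$ vanishes, then $\sum(g_2-g_3)/g_1=0$. This forces two of the $g_j$, and hence two of the $r_j$, to agree.

Thus $q_2=r(3ee^\top-1)$ on an open set, with $|e|=1$ and $r\neq0$. By \eqref{eq:q12}, $(\nabla_Xq_2)(X,X)=0$, that is,
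\[
dr(X)\bigl(3\ip eX^2-|X|^2\bigr)+6r\ip{\nabla_Xe}X\ip eX=0 .
\]
Taking $X\perp e$ and $X=e$ shows that $r$ is constant, and then $e$ is a Killing field. By analyticity this holds on all of $M$.

Now $\nabla_Xq_2=\tau[\hat X,q_2]$, so $q_1=(\tau/H)q_2$. Since $(\nabla_Xq_1)(X,X)=0$, the function $\tau$ is constant. The second equation in \eqref{eq:q12} shows that the trace-free part of $\Ric$ is $-2(H+\tau^2/H)q_2$. Hence $\kappa$ is constant.
\end{proof}

\subsection{Zero mean curvature}
For a symmetric tensor $p$, set $\nabla'_X=\nabla_X+p\hat X$. By \eqref{eq:alg} its curvature is
\begin{equation}\label{eq:Fp}
F'(X,Y)=\widehat{\mcg Z}+(\nabla_Xp)\hat Y-(\nabla_Yp)\hat X+\hat Z\cof p,\qquad Z=X\times Y.
\end{equation}
We call a symmetric bilinear form $P$ a \textbf{pencil} for $p$ if
\begin{equation}\label{eq:pencil}
F'(X,Y)=\hat ZP\qquad\text{and}\qquad\nabla'P=0 .
\end{equation}
In that case $\det P$ is constant, because $\tr(p\hat X)=0$. The first condition alone gives $F'^\top P+PF'=0$. So the $1$-form $\Pi=\nabla'P$ then satisfies the Ricci identity $d^{\nabla'}\Pi=0$.

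When $H=0$, the real part of a Hopf tensor is a Hopf tensor, so we take $q$ real.

\begin{prop}\label{prop:pencil}
Let $H=0$ and let $q$ be a Hopf tensor. For every constant $\mu$, the form $P=\cof(\mu+q)-\frac12\Ric$ is a pencil for $p=\mu+q$.
\end{prop}
\begin{proof}
Insert $\nabla_Xp=\frac12[\mcg,\hat X]$ in \eqref{eq:Fp}. By \eqref{eq:alg},
\[
F'=\tfrac12\bigl(\widehat{\mcg Z}+\mcg\hat Z\bigr)+\hat Z\cof p=\hat ZP .
\]
We have $P=\mu^2-\mu q+\cof q-\frac12\Ric$, and
\[
\Pi_X=\nabla_XP+\hat XpP-Pp\hat X=\nabla_XP-\tfrac12(\hat Xp\Ric-\Ric p\hat X).
\]
By \eqref{eq:hopf} this does not depend on $\mu$.

Since $\sum_j(p\hat e_j^2-\hat e_j^2p)=0$, the Bianchi identity for $\nabla'$ reduces to $\sum_j\hat e_j\Pi_{e_j}=0$. So the trilinear form $\Pi$ is totally symmetric.

The coefficient of $\mu$ in $d^{\nabla'}\Pi=0$ is $[\hat X,\Pi_Y]=[\hat Y,\Pi_X]$. Evaluating on $(X,X)$ gives $\Pi(X,X,Y\times X)=0$. So the cubic $\Pi(X,X,X)$ is constant on spheres. It is odd, and therefore it vanishes.
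\end{proof}

\subsection{Products}
On $N\times\R$ let $e=\del_t$ and $J=\hat e$. We use \eqref{eq:Fp} and \eqref{eq:pencil} on the bundle $TN\oplus\R e$ over $N$, with $X$ and $Y$ tangent to $N$.

\begin{prop}\label{prop:pencilN}
Let $b$ solve \eqref{eq:b}, and put $L=\mu-\frac14b$ and $\ell=-\frac14\nabla K$. There is a function $n=\mu^2+O(\mu)$, polynomial in $\mu$, such that
\[
P=\begin{pmatrix}\cof L&J\ell\\(J\ell)^\top&n\end{pmatrix}\quad\text{is a pencil for}\quad p=\begin{pmatrix}L+K&0\\0&1\end{pmatrix}.
\]
\end{prop}
\begin{proof}
We have $\nabla_XL=\ell X^\top+X\ell^\top$. By \eqref{eq:Fp}, $F'(e_1,e_2)$ equals $J\cof L$ on $TN$, and it sends $e$ to $\operatorname{div}(L+K)=-\ell$. So $F'(e_1,e_2)=\hat eP$ for every $n$.

The $TN\times TN$ block of $\Pi$ vanishes by the formula for $\nabla L$. The mixed block is
\[
\pi(X)=J\nabla_X\ell+(\cof L)(L+K)JX-nJX .
\]
The $TN\times TN$ block of $d^{\nabla'}\Pi=0$ says that $\sum_j\bigl(\pi(e_j)e_j^\top+e_j\pi(e_j)^\top\bigr)=0$. So $\pi$ is a multiple of $J$, and we choose $n$ to make it zero. Then $\Pi=\eta\otimes ee^\top$ for a $1$-form $\eta$. The mixed block of $d^{\nabla'}\Pi=0$ gives $\eta(X)JY=\eta(Y)JX$, so $\eta=0$.
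\end{proof}

\subsection{Proof of Thm.~\ref{thm:spaces}}
a) The first assertion follows from Prop.~\ref{prop:AR} and the examples before it. The last follows from Lem.~\ref{lem:cases} and Prop.~\ref{prop:none}.

If $G=0$, then $v=0$ solves \eqref{eq:v}. For the other integrable pairs $G$ has rank $\geq2$, so (I) holds. A solution $v$ is then unique, and hence invariant under the local Killing fields. So $v$ is zero or a constant multiple of $e$, and $Dv$ is skew. This forces $\Gamma=0$, that is, $G=0$.

b) Let $\vartheta$ and $\omega$ be the canonical form and the connection form on the frame bundle, and put $\Omega=\omega+p\hat\vartheta$. Consider the structure equations for $d\vartheta$ and $d\omega$, together with
\[
dP=\Omega^\top P+P\Omega .
\]
The coefficient of $\mu$ in this equation is \eqref{eq:hopf}, and its constant term gives $d\Ric$. So the system is closed, with invariants $q$ and $\Ric$. By Prop.~\ref{prop:pencil} it holds for every metric with a real Hopf tensor.

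The computations in that proof show that $d\Omega+\Omega\wedge\Omega=\hat ZP$ is a formal consequence of the system. They also show that $d^2P=0$ and $d^2\Omega=0$ formally. Separating powers of $\mu$, we see that $d^2$ vanishes on $q$, $\Ric$, $\vartheta$ and $\omega$. Cartan's theorem \cite[Appendix]{Bry} gives a unique analytic germ with prescribed values of the invariants.

For diagonal data, $\det P=\prod_j(\mu^2-q_j\mu+m_j)$, with arbitrary $m_j$ and with $\sum q_j=0$. Every real sextic of the stated form is such a product.

c) A unimodular group has a left-invariant symmetric tensor $C$ such that $\nabla_XY=CX\times Y$ on left-invariant fields and $\Ric=2\cof C$; see \cite{MP}. Then $\nabla_XC=[\widehat{CX},C]=[\cof C,\hat X]$, so the trace-free part of $C$ is a Hopf tensor. Space forms and the $E(\kappa,\tau)$ are integrable as well, with $b=0$ when $\tau=0$.

Any other homogeneous $M$ is a metric Lie group \cite{MP} and satisfies (I). A Hopf tensor on it is unique, left-invariant and nonzero, and $(\nabla_Xq)(X,X)=0$. If $q$ had a double eigenvalue, then as in Prop.~\ref{prop:AR} there would be a left-invariant unit Killing field, and $M$ would be an $E(\kappa,\tau)$ or a space form. So the eigenvalues are distinct. The coefficient of $x_j^2x_k$ in $(\nabla_Xq)(X,X)$ then gives $\ip{\nabla_{e_j}e_j}{e_k}=0$ for the eigenframe. Hence $\operatorname{div}e_k=0$ for all $k$, and the group is unimodular.

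Finally, a steady soliton with constant scalar curvature is Ricci flat, by the standard identity for $\Delta\,\mathrm{scal}$. \qed

\part{Adapted prolongation}

\section{Lax pairs}
Given fields of endomorphisms $\Phi$ and $\Psi$, define along any immersed surface
\[
\DD_z=D_z+\widehat{\Phi S},\qquad\DD_{\bar z}=D_{\bar z}+\widehat{\Psi\Sb}.
\]
The curvature $[\DD_{\bar z},\DD_z]$ is the cross product with
\begin{equation}\label{eq:curv}
\mathcal F(\Sb,S)+(H_f-H)E\,(\Phi-\Psi)\nu,
\end{equation}
where
\[
\mathcal F(X,Y)=(D_X\Phi)Y-(D_Y\Psi)X-2iH\Psi(X\times Y)+\Psi X\times\Phi Y+G(X\times Y).
\]
So $\DD$ is flat on all CMC-$H$ surfaces if and only if $\mathcal F=0$. In that case $(\Phi,\Psi)$ is a \textbf{Lax pair}.

\begin{prop}\label{prop:lax}
\leavevmode
\begin{enumerate}
\item[a)] If there is a Hopf tensor, there is a Lax pair of formal series
\[
\Phi=\lambda^{-1}+\Phi_0+O(\lambda),\qquad\Psi=\lambda\Gamma+O(\lambda^2).
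\]
Here $\Phi_0$ is symmetric, and its trace-free part is $-q$ for a Hopf tensor $q$.
\item[b)] If $H=0$ and $N$ carries a solution of \eqref{eq:b}, there is a Lax pair on $N\times\R$ with $\Phi=\zeta(1-ee^\top)+O(\zeta^{-1})$ and $\Psi=O(\zeta^{-1})$.
\end{enumerate}
\end{prop}
\begin{proof}
For a) it suffices to find a Lax pair with $\Phi_0$ symmetric and $\Psi=\lambda\Psi_1+O(\lambda^2)$. Indeed, the constant term of $\mathcal F=0$ is $D_X\Phi_0+\widehat{\Psi_1X}+G\hat X=0$. Its symmetric part is \eqref{eq:hopf} for $-\Phi_0$, and its skew part gives $\Psi_1=\Gamma$.

$\bullet$ Case $H\neq0$. In a space form take $\Phi=\lambda^{-1}$ and $\Psi=-G\lambda/(1-2iH\lambda)$.

In $E(\kappa,\tau)$ put $\sigma=\tau-iH$, so that $D_Xe=\sigma X\times e$. In a frame with $e_3=e$, try
\[
\Phi+\sigma=\diag(a_1,a_1,a_3),\qquad\Psi+\sigma=\diag(b_1,b_1,b_3),
\]
with constant entries. Then $\mathcal F=0$ reduces to
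\[
b_3a_1=b_1a_3=\sigma a_1+\bar\sigma b_1,\qquad b_1a_1=\sigma a_3+\bar\sigma b_3+\kappa-4\tau^2 .
\]
A solution of the required form is
\[
a_3=\lambda^{-1}+\bar\sigma,\quad b_3=\sigma+|\sigma|^2\lambda,\quad a_1=\Bigl(a_3^2+\frac{\kappa-4\tau^2}{\sigma\lambda}\Bigr)^{1/2},\quad b_1=\sigma\lambda a_1 .
\]

$\bullet$ Case $H=0$. Let $P$ be the pencil of Prop.~\ref{prop:pencil} or \ref{prop:pencilN}, and let $y$ be a constant with $y^2=\det P$. Put $\Xi(X)=yP^{-1}\hat X$. We claim that the connection
\begin{equation}\label{eq:laxP}
\nabla'_z+\Xi(S),\qquad\nabla'_{\bar z}-\Xi(\Sb)
\end{equation}
is flat along every harmonic map. In the product case this is applied to the projection of the surface to $N$.

Regard $\hat Y$ as a bilinear form. By \eqref{eq:alg}, $\nabla'_X\hat Y=\bigl(\nabla_XY+p(X\times Y)\bigr)^\wedge$. Hence $\nabla'_{\bar z}\Xi(S)+\nabla'_z\Xi(\Sb)=0$. Also
\[
[\Xi(X),\Xi(Y)]=y^2P^{-1}\widehat{P^{-1}Z}=\hat ZP=F'(X,Y).
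\]
This proves the claim. The connection \eqref{eq:laxP} preserves $P$. We conjugate it by a square root of $P$ and expand at $\mu=\infty$.

For a), take $y=\mu^3+O(\mu)$, so that $yP^{-1}=\mu+q+O(\mu^{-1})$. Conjugate by $(P/\mu^2)^{1/2}=1-q/(2\mu)+\cdots$. Since $q\hat X+\hat Xq=-\widehat{qX}$, we get $\Phi=2\mu-q+O(\mu^{-1})$ and $\Psi=O(\mu^{-1})$. Put $\lambda=1/(2\mu)$.

For b), put $\mu=\zeta^2$ and $\gamma=\diag(\zeta,\zeta,\zeta^2)$. Then $\gamma^{-1}P\gamma^{-1}=1+O(\zeta^{-2})$, and we take $y=\zeta^4+O(\zeta^2)$. For $X\in TN$, both $\gamma p\hat X\gamma^{-1}$ and $\gamma\,\Xi(X)\gamma^{-1}$ equal $\zeta\hat X+O(\zeta^{-1})$. Conjugate by $(\gamma^{-1}P\gamma^{-1})^{1/2}\gamma$, and rename $2\zeta$ as $\zeta$.
\end{proof}

\section{Adapted coordinates}\label{sec:coord}
There are two settings. In each, a holomorphic differential is used to normalize $z$, and we work where this differential does not vanish.

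\subsection{Hopf setting}
Take $q$ from Prop.~\ref{prop:lax}, and choose $z$ with $Q=1$. Then $h=1-iq(S,S)$. A \textbf{base function} is a function of $(x,S,\Sb)$. Let $\LL$ be the vector field $\delta S=S$, $\delta\Sb=0$. Set
\[
\chi=\del\log E-2iq(S,\nu),\qquad V_-=\frac{\bar h}E,\qquad V_+=E\,\Gamma(\nu,\nu)-\frac{i\bar h}Eq(S,S).
\]
Then $V=V_++V_-$. By \eqref{eq:hopf} and \eqref{eq:frame},
\begin{equation}\label{eq:qSnu}
\delb\bigl(iq(S,\nu)\bigr)=V_+-\Gamma(S,\Sb).
\end{equation}
On base functions,
\begin{equation}\label{eq:base}
\del=\chi\LL+\mathsf Z_++\mathsf Z_-,\qquad\delb=D_{\Sb}+(\delb\log E)\LLb+\bar h\,\del_\nu .
\end{equation}
Here the $\mathsf Z_\pm$ are vector fields on the base with $[\LL,\mathsf Z_\pm]=\pm\mathsf Z_\pm$. The field $D_{\Sb}$ is a horizontal lift, and $\del_\nu$ is the field $\delta S=0$, $\delta\Sb=\nu$.

\subsection{Product setting}
Let $H=0$ and let $M$ be locally $N\times\R$. The height $t$ is harmonic, and we choose $z$ with $\del t=1$. Then $S=s+e$ with $\ip ss=-1$. Base functions are functions of $(x,s,\bar s)$. Define $\alpha$ and $\chi$ by $\theta=\ip\nu e=\tanh(\alpha/2)$ and $\chi=\del\alpha$. From \eqref{eq:frame} and \eqref{eq:jacobi},
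\begin{equation}\label{eq:prod}
\begin{gathered}
E=1+\cosh\alpha,\qquad h=-\chi,\qquad\del\theta=\chi/E,\qquad\del E=\theta\chi E,\\
\nu=\theta S+iJs,\qquad\nabla_zs=-i\chi Js,\qquad V=\chi\chib/E+K .
\end{gathered}
\end{equation}
Let $\LL$ be the vector field $\delta s=-iJs$, $\delta\bar s=0$. Then $\del=\chi\LL+\nabla_S$ on base functions. Split $s=s_++s_-$ with $\LL s_\pm=\pm s_\pm$, and set
\[
V_\pm=\tfrac12Ke^{\pm\alpha}=K\ip{s_\pm}{\bar s}.
\]

\subsection{Common structure}
In both settings, \eqref{eq:gc} and \eqref{eq:qSnu} give
\begin{equation}\label{eq:SG}
\delb\chi=V_--V_+,\qquad\LL V_\pm=\pm V_\pm .
\end{equation}
Put $\chi_j=\del^{j-1}\chi$. The base variables, the $\chi_j$ and the $\chib_j$ are local coordinates on $\xinf$. The order of $\chi_j$ is $j+2$ in the Hopf setting and $j+1$ in the product setting.

Let $\mcr_0$ be the ring of polynomials in the $\chib_j$ whose coefficients are base functions. Let $\mcr=\mcr_0[\chi_1,\chi_2,\dots]$. Grade $\mcr$ by $\deg\chi_j=j$, with $\mcr_0$ in degree zero, and write $F_d$ for the part of $F$ of degree $d$. For $F$ homogeneous of degree $d$,
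\begin{equation}\label{eq:top}
\begin{aligned}
\del F&=\del_0F+(\deg\leq d),\qquad\del_0=\chi_1\LL+\textstyle\sum_j\chi_{j+1}\,\del/\del\chi_j,\\
\delb F&=\delb_0F+(V_-X_--V_+X_+)F+(\deg\leq d-2).
\end{aligned}
\end{equation}
Here $\delb_0$ applies $\delb$ to the coefficients. The $X_\pm$ are the $\mcr_0$-linear derivations of degree $-1$ with $X_\pm\chi_j=(\del_0\pm\chi_1)^{j-1}1$.

The operator $\del_0$ is injective in positive degree, because it turns the last variable $\chi_m$ into $\chi_{m+1}$. The same holds when the coefficients are taken modulo an $\LL$-invariant subspace. The identity $[\del,\delb]=0$ shows that $\LL$ commutes with $\delb$ on $\mcr_0$.

\section{Formal Killing field}\label{sec:killing}
\begin{prop}\label{prop:exist}
Let $(M,H)$ be integrable. For each $n\geq1$ there is a conservation law whose generating function $A^{2n+1}\in\mcr$ is free of the $\chib_j$, has degree $d$, and contains $\chi_d$ with a nonzero constant coefficient. Here $d=2n-1$ in the Hopf setting and $d=2n$ in the product setting.
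\end{prop}
\begin{proof}
\step1 We choose a frame with constant inner products in which
\begin{equation}\label{eq:DS}
\DD_z=\del+(\zeta\Lambda-i\chi\mathbf n+W)\times .
\end{equation}
Here $\Lambda$ and $\mathbf n$ have constant components, are not null, and are orthogonal. The term $W$ is a power series in $\zeta^{-1}$ whose coefficients are base functions.

In the Hopf setting put $T=\Sb/E$. By \eqref{eq:frame}, in the frame $(S,\nu,T)$,
\[
D_z=\del+\bigl(-2iHS-i(\del\log E)\nu+ihT\bigr)\times .
\]
Adding $\Phi S$ changes the coefficient of $T$ to $iQ+O(\lambda)$. Put $\lambda=\zeta^{-2}$ and pass to the frame $(\zeta S,\nu,\zeta^{-1}T)$. This gives \eqref{eq:DS} with $\Lambda=\zeta S+i\zeta^{-1}T$ and $\mathbf n=\nu$. In this frame $(\Phi-\Psi)\nu=\zeta^2\bigl(\mathbf n+O(\zeta^{-1})\bigr)$.

In the product setting use the frame $(s,Js,e)$. By \eqref{eq:prod} we get \eqref{eq:DS} with $\Lambda=s$ and $\mathbf n=e$. Here $(\Phi-\Psi)\nu=\zeta\bigl(\theta\Lambda+i\,\mathbf n\times\Lambda+O(\zeta^{-1})\bigr)$.

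\step2 We solve $\DD_zY=0$ and $\ip YY=\ip\Lambda\Lambda$ for $Y=\Lambda+\sum_{j\geq1}\zeta^{-j}Y_j$. The first equation prescribes $\Lambda\times Y_{j+1}$ in terms of $Y_0,\dots,Y_j$. The prescribed value is orthogonal to $\Lambda$, because $2\ip{\DD_zY}Y=\del\ip YY$. The second equation prescribes $\ip\Lambda{Y_{j+1}}$. So $Y$ exists and is unique.

By induction, $Y_j$ is free of the $\chib_k$ and has degree $\leq j$, and the coefficient of $\chi_j$ in it is $-i(-\hat\Lambda)^{1-j}\mathbf n$. This is a nonzero multiple of $\mathbf n$ for odd $j$, and of $\mathbf n\times\Lambda$ for even $j$.

By flatness, $\DD_{\bar z}Y$ is killed by $\DD_z$. It is also orthogonal to $Y$. Its leading coefficient is therefore both parallel and orthogonal to $\Lambda$. So $\DD_{\bar z}Y=0$.

\step3 Complete a constant multiple of $Y$ to an oriented orthonormal frame of formal series. Extend this frame to the jets of arbitrary surfaces. Let $(\omega_1,\omega_2,\omega_3)$ be the connection form of $\DD$ in it. By Step 2, $\omega_2$ and $\omega_3$ vanish on $\xinf$. By \eqref{eq:curv},
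\[
d\omega_1+\omega_2\wedge\omega_3=c\,(H_f-H)\ip Y{(\Phi-\Psi)\nu}\,\mathrm{vol}
\]
with a constant $c\neq0$. The term $\omega_2\wedge\omega_3$ vanishes to second order on $\xinf$, so it does not contribute to generating functions. Thus the coefficients of $\omega_1$ are conservation laws. Their generating functions are the coefficients of $c\ip Y{(\Phi-\Psi)\nu}$. By Steps 1 and 2, the coefficient that lies $d$ places below the leading power of $\zeta$ has the required form.
\end{proof}

\begin{prop}\label{prop:darboux}
If there is a Hopf tensor and \eqref{eq:v} is solvable, then the conclusion of Thm.~\ref{thm:main}\,c) holds.
\end{prop}
\begin{proof}
Conjugate $\DD$ by $\exp(\lambda\hat v)$. This makes $\Psi=O(\lambda^2)$, and it changes $\Phi_0$ by a skew term. So \eqref{eq:DS} persists.

In the frame $(\zeta S,\nu,\zeta^{-1}T)$ we have $S=O(\zeta^{-1})$ and $\DD_{\bar z}S=\Psi\Sb\times S=O(\zeta^{-4})$. Each application of $\DD_z$ raises the order by at most one. By flatness,
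\[
\delb\ip{\DD_z^2S}{\DD_z^2S}=2\ip{\DD_z^2\DD_{\bar z}S}{\DD_z^2S}=O(\zeta^{-1}).
\]
So the constant term $I$ of $\ip{\DD_z^2S}{\DD_z^2S}$ is holomorphic. From \eqref{eq:DS}, $I+2\chi_2$ depends only on $\chi_1$ and the base variables.

For every holomorphic germ $\phi$, the form $\phi(I)\,dz$ is a conservation law. Suppose it equals $dF$. Then $F$ involves no $\chi_j$ with $j\geq2$. So $\del F$ is affine in $\chi_2$, and $\phi$ is affine.
\end{proof}

\section{Dimension bounds}\label{sec:bounds}
In this section we assume that \eqref{eq:v} has no solution. We also assume that we are either in case (I) and the Hopf setting, or in case (P) and the product setting.

We quote two facts about the $\sinh$-Gordon equation $\alpha_{z\bar z}=e^{-\alpha}-e^\alpha$ \cite{ZS,FG}. They concern homogeneous polynomials $B$ of degree $d\geq1$ in the variables $\chi_j=\del^j\alpha$, with constant coefficients. For this equation $\delb=e^{-\alpha}X_--e^\alpha X_+$ on such polynomials.
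\begin{enumerate}
\item[(S1)] If $X_+B=X_-B=0$, then $B=0$.
\item[(S2)] If $B\neq0$ and $\del\delb B+(e^\alpha+e^{-\alpha})B=0$, then $d$ is odd and $B$ contains $\chi_d$.
\end{enumerate}
The next lemma allows us to treat $V_\pm$ as if they were $e^{\pm\alpha}$.

\begin{lem}\label{lem:key}
Suppose that $\phi\in\mcr_0$ and $\delb\phi=c_+V_++c_-V_-$ with constants $c_\pm$. Then $c_\pm=0$ and $\phi$ is constant.
\end{lem}
\begin{proof}
Whenever $\delb\phi$ is a base function, its independence of the $\chib_j$ shows that $\phi$ is a base function with $\LLb\phi=0$. By applying $\LL\pm1$, it suffices to treat the right hand sides $0$, $V_+$ and $V_-$.

$\bullet$ Hopf setting. By \eqref{eq:qSnu} we may replace $V_+$ by $\Gamma(S,\Sb)$. We use \eqref{eq:base} with $\bar h=1+i\bar q(\Sb,\Sb)$, and separate the equation into its parts of weight $\pm1$ under $\LLb$.

If $\delb\phi=c\,\Gamma(S,\Sb)$ with $c\in\{0,1\}$, the part of weight $-1$ is $\del_\nu\phi=0$. So $\phi=\phi(x,S)$, and $D_X\phi=c\,\Gamma(S,X)$ for all $X$. For $c=0$, $\phi$ is constant, because $\hol$ is transitive on the null cone. For $c=1$, the function $\phi-\ip vS$ of $(x,S,v)$ is killed by the horizontal lifts of the affine connection defined by \eqref{eq:v}. By (W) it is killed by a nonzero translation of $v$, which is absurd.

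If $\delb\phi=\bar h/E$, the part of weight $-1$ is $\del_\nu\phi=1/E$. Since $\del_\nu\nu=-S/E$, the general solution is $\phi=-\ip w\nu$. Here $w=w(x,S)$ is a vector defined modulo $S$, with $\ip wS=1$. The rest of the equation says $\ip{D_{\Sb}w}\nu=0$. So $w$ is parallel modulo $S$. But the element $S\in\hol$ fixes $S$, while $S\times w$ is not a multiple of $S$. This is a contradiction.

$\bullet$ Product setting. Now $\phi=\phi(x,s)$ and $\delb\phi=\nabla_{\Sb}\phi$, and the vectors $\Sb$ span $T^\C M$. If $\nabla\phi=0$, then $K\LL\phi=0$, so $\phi$ is constant.

Suppose that $\nabla_X\phi=K\ip{s_\pm}X$. Then $(\LL\mp1)\phi$ is constant, and we may assume it is zero. So $\phi=\ip v{s_\pm}$, where $v$ is a vector field and $\nabla_Xv=KX_\mp$. The real part of $v$ solves \eqref{eq:v}, contrary to our assumption.
\end{proof}

\begin{lem}\label{lem:degree}
If $F\in\mcr$ has degree $d\geq1$, then $\delb F$ is nonzero and has degree at least $d-1$.
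\end{lem}
\begin{proof}
Otherwise $\delb_0F_d=0$ by \eqref{eq:top}. By Lem.~\ref{lem:key}, $F_d$ has constant coefficients. Next, $\delb_0F_{d-1}+(V_-X_--V_+X_+)F_d=0$. Applying Lem.~\ref{lem:key} to each coefficient gives $X_\pm F_d=0$. This contradicts (S1).
\end{proof}

\begin{lem}\label{lem:poly}
If $\delb F\in\mcr$, then $F\in\mcr$. Holomorphic functions on $\xinf$ are constant, and all Jacobi fields lie in $\mcr$.
\end{lem}
\begin{proof}
Let $\chib_n$ be the last barred variable in $F$. Then $\del F/\del\chib_n=\del(\delb F)/\del\chib_{n+1}\in\mcr$. Subtracting elements of $\mcr$, we may assume that $F$ involves no $\chib_j$.

We prove the first two assertions for functions of the base variables and $\chi_1,\dots,\chi_m$, by induction on $m$. On such functions $\del/\del\chi_m$ commutes with $\delb$. The case $m=0$ is Lem.~\ref{lem:key}.

The holomorphic functions of this kind are the first integrals of an analytic involutive complex distribution, which is invariant under $\del/\del\chi_m$. By induction, adjoining $\del/\del\chi_m$ leaves only constant first integrals. So the corank at a generic point is at most one. If it is one, the Frobenius theorem gives a first integral $\chi_m+F'$ with $F'$ free of $\chi_m$. Then $\delb F'\in\mcr$, so $F'\in\mcr$ by induction. This contradicts Lem.~\ref{lem:degree}. Hence these holomorphic functions are constant.

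If $\delb F\in\mcr$, a high derivative of $F$ in $\chi_m$ is holomorphic. So $F$ is a polynomial in $\chi_m$. Its leading coefficient $F'$ satisfies $\delb F'\in\mcr$, and hence lies in $\mcr$. Subtracting the leading term and repeating gives $F\in\mcr$.

Finally, suppose that $\mce A\in\mcr$, and that $A$ involves $\chi_j$ and $\chib_j$ only for $j\leq m$, where $m\ge1$. Then $\delb(\del A/\del\chi_m)=\del(\mce A)/\del\chi_{m+1}\in\mcr$. So $\del A/\del\chi_m\in\mcr$. By conjugation, $\del A/\del\chib_m\in\mcr$. Subtracting an element of $\mcr$ lowers $m$, and induction finishes the proof.
\end{proof}

\begin{lem}\label{lem:odd}
Let $B\in\mcr$ have degree $d\geq1$, and suppose that $\del\delb B+(V_++V_-)B$ has degree $<d$. Then $d$ is odd, and $B$ contains $\chi_d$ with a nonzero constant coefficient.
\end{lem}
\begin{proof}
The part of degree $d+1$ gives $\del_0\delb_0B_d=0$. So $B_d$ has constant coefficients, which settles the case $d=1$. For $d\geq2$ the part of degree $d$ is
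\[
\del_0C+(V_++V_-)B_d=0,\qquad C=\delb_0B_{d-1}+(V_-X_--V_+X_+)B_d .
\]
The operator $\del_0$ is injective modulo the $\LL$-invariant space $\langle V_+,V_-\rangle$. So the coefficients of $C$ lie in that space. By Lem.~\ref{lem:key}, $\delb_0B_{d-1}=0$, and $V_+$ and $V_-$ are linearly independent. What remains is the equation in (S2) for $B_d$.
\end{proof}

\subsection{Hopf setting}
Here $V=V_++V_-$, so Lem.~\ref{lem:odd} applies to every Jacobi field of positive degree.

\begin{lem}\label{lem:baseJ}
In the Hopf setting, a Jacobi field which is a base function is classical.
\end{lem}
\begin{proof}
The coefficient of $\chi$ in $\mce A$ is $\delb\LL A$. So $\LL A=c$ is constant, and
\[
c(V_--V_+)+\delb(\mathsf Z_+A+\mathsf Z_-A)+(V_++V_-)A=0 .
\]
The operator $\LL^2-1$ kills the first two terms and sends the third to $2c(V_+-V_-)$. So $c=0$. The same argument for $\bar A$ gives $\LLb A=0$. Hence $A$ depends only on $(x,\nu)$.
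\end{proof}

\subsection{Product setting}
Here all base functions have order at most one.

\begin{lem}\label{lem:even}
In the product setting, let $A$ be a Jacobi field of degree $d\geq1$. Then $d$ is even, and $A$ contains $\chi_d$ with a nonzero constant coefficient.
\end{lem}
\begin{proof}
Write $\equiv$ for equality modulo terms of degree $\leq1$. Recall that $\del$ raises each positive degree by exactly one. Let $A'=A-A_0$, so that $\mce A'\equiv0$.

\step1 If $\chib_n$ were the last barred variable in $A'$, the coefficient of $\chib_{n+1}$ would give $\del(\del A'/\del\chib_n)\equiv0$. This is impossible, so $A'$ is free of the $\chib_j$.

Put $\phi=E\,\LLb A'$ and $\psi=A'-\theta\phi$. By \eqref{eq:prod}, the coefficient of $\chib$ in $\mce A'\equiv0$ gives
\begin{equation}\label{eq:phipsi}
\del\phi+\chi\psi\equiv0 .
\end{equation}
We have $\LLb\psi=-\theta\LLb\phi$. Applying $\LLb$ to \eqref{eq:phipsi} gives $\del(\LLb\phi/E)\equiv0$. Hence $\LLb\phi=\LLb\psi=0$.

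\step2 Put $\eta=\theta\,\delb\phi+\delb\psi$. The remaining part of $\mce A'\equiv0$, and the $\delb$-derivative of \eqref{eq:phipsi}, are
\[
\del\eta\equiv-K\psi,\qquad\del\delb\phi\equiv-\chi\,\delb\psi+K\psi\sinh\alpha .
\]
They imply $\del(\theta\eta+\delb\phi/E)\equiv0$. So, modulo terms of degree zero, $\delb\phi=-\eta\sinh\alpha$ and $\delb\psi=\eta\cosh\alpha$. For $B=\del\psi+\chi\phi$ we obtain
\[
\delb B\equiv-K(\psi\cosh\alpha+\phi\sinh\alpha).
\]
Together with \eqref{eq:phipsi}, this shows that $\del\delb B+KB\cosh\alpha$ has degree at most $\max(d,2)$.

\step3 By \eqref{eq:phipsi}, $\del_0\phi_d=-\chi_1\psi_d$. Since $A_d\ne0$, this forces $\psi_d\neq0$ and $d\geq2$. If $\chi_m$ is the last variable in $\psi_d$, it also shows that $\phi_d$ involves only $\chi_1,\dots,\chi_{m-1}$. So $B_{d+1}=\del_0\psi_d+\chi_1\phi_d$ is nonzero.

As $K\cosh\alpha=V_++V_-$, Lem.~\ref{lem:odd} applies to $B$. Thus $d+1$ is odd, and $B$ contains $\chi_{d+1}$ with a nonzero constant coefficient. This is also the coefficient of $\chi_d$ in $\psi$, and hence in $A$.
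\end{proof}

\begin{prop}\label{prop:necessary}
In the product setting, if $\mfj\neq\mfj^0$, then \eqref{eq:b} has a solution.
\end{prop}
\begin{proof}
By Lem.~\ref{lem:even}, a non-classical Jacobi field $A$ has order $k\geq3$. By Lem.~\ref{lem:symbol} and \ref{lem:poly}, after conjugating and scaling we may assume $a_k=1$. Write $\sim$ for equality modulo the image of $\delb$. This relation is preserved by $\del$.

Since $\bar h/E=-\delb\theta$, Lem.~\ref{lem:symbol} gives $k\,\del V\sim cA\,\delb\theta$. Both $A$ and $\theta$ are Jacobi fields, so $\del(A\,\delb\theta)=\delb(\theta\,\del A)$. Hence $\del^2V\sim0$. By \eqref{eq:prod} and \eqref{eq:SG},
\[
V=\delb(\theta\chi)+K\cosh\alpha,\qquad\del(K\cosh\alpha)=\sigma-\tfrac12\delb(\chi^2),\qquad\sigma=dK(s)\ip s{\bar s}.
\]
Therefore $\del\sigma=\delb\rho$ for some function $\rho$.

By Lem.~\ref{lem:poly} and \ref{lem:degree}, $\rho\in\mcr$ and $\deg\rho\leq2$. The part $\rho_2$ has constant coefficients, since $\delb_0\rho_2=0$. Comparing the coefficients of $\chi_1$ gives
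\[
\LL\sigma\in\delb\mcr_0+\langle V_+,V_-\rangle .
\]
The eigencomponents of $\sigma$ under $\LL$ are $\sigma_{\pm2}=dK(s_\pm)\ip{s_\pm}{\bar s}$ and $\sigma_0=-\frac12\delb K$. Applying polynomials in $\LL$, we find $b_\pm\in\mcr_0$ with $\delb b_\pm=\sigma_{\pm2}$.

As in Lem.~\ref{lem:key}, the $b_\pm$ are functions of $(x,s)$, and the $(\LL\mp2)b_\pm$ are constant. We may assume these constants are zero. Then $b_++b_--\frac12K=\frac12b(s,s)$ for a symmetric tensor $b$, and
\[
(\nabla_Xb)(s,s)=2\,dK(s)\ip sX\qquad\text{for all }X\in TM.
\]
The real part of $b$ solves \eqref{eq:b}.
\end{proof}

\section{Noether's theorem}
\begin{proof}[Proof of Thm.~\ref{thm:main}]
We go through the cases of Lem.~\ref{lem:cases}. Since $\mcc\to\mfj$ is injective, $\mfj=\mfj^0$ implies $\mcc=\mcc^0$.

$\bullet$ Case (F). Here $q=0$ and $v=0$ are solutions. The pair is degenerate, and Prop.~\ref{prop:darboux} gives c).

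$\bullet$ Case (B), and case (I) with no Hopf tensor. Prop.~\ref{prop:none} gives a). The pair is not integrable, since by the same proposition no holomorphic $Q$ exists.

$\bullet$ Cases (I) with a Hopf tensor and (P), when \eqref{eq:v} is solvable. In case (P), the tensor $-(Jv)e^\top-e(Jv)^\top$ is a Hopf tensor. So in both cases the pair is degenerate, and Prop.~\ref{prop:darboux} gives c).

$\bullet$ Case (P), when neither \eqref{eq:v} nor \eqref{eq:b} is solvable. Prop.~\ref{prop:necessary} gives a). By Prop.~\ref{prop:exist} there is then no Hopf tensor, so the pair is not integrable.

$\bullet$ In the remaining cases the pair is integrable and not degenerate, and Sec.~\ref{sec:bounds} applies. Prop.~\ref{prop:exist} provides the Jacobi fields $A^{2n+1}$ and their conservation laws. These fields and their conjugates are linearly independent modulo $\mfj^0$, as their last variables show.

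Let $A$ be any Jacobi field. By Lem.~\ref{lem:poly}, $A\in\mcr$. Suppose that it has degree $d\geq1$. By Lem.~\ref{lem:odd} or \ref{lem:even}, $d$ is the degree of some $A^{2n+1}$, and $A$ contains $\chi_d$ with a constant coefficient. Subtract a multiple of $A^{2n+1}$ to remove $\chi_d$. By the same lemma, the degree drops. Repeating this removes all the $\chi_j$.

The conjugate procedure removes the $\chib_j$. It does not bring back any $\chi_j$, because the $\overline{A^{2n+1}}$ are free of them. What is left is a base function. It is classical, by Lem.~\ref{lem:baseJ} in the Hopf setting and by definition in the product setting. This gives the decomposition of $\mfj$. Every $A^{2n+1}$ and its conjugate lie in the image of $\mcc$, so $\mcc/\mcc^0\simeq\mfj/\mfj^0$. This proves b).
\end{proof}

\end{document}
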